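\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\title[Stable $s$-minimal surfaces and splitting]{Stable $s$-minimal surfaces split manifolds with $\Ric\ge0$ exactly up to volume growth $r^{2+s}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

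\begin{abstract}
We show that the rigidity theorem of Fischer-Colbrie--Schoen and Schoen--Yau fails for the $s$-perimeter, for every $s\in(0,1)$: there are complete three-manifolds of positive sectional curvature that contain a minimizing plane. We also prove the theorem that takes its place. A complete manifold with nonnegative Ricci curvature that contains a smooth stable $s$-minimal hypersurface splits off a line if its volume growth satisfies $\int^\infty r^{1+s}V(r)^{-1}dr=\infty$. This condition is optimal, including its logarithmic term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines under which volume growth nonnegative Ricci curvature makes stable nonlocal minimal surfaces rigid. The model is a theorem of Fischer-Colbrie and Schoen \cite{FCS} and of Schoen and Yau \cite{SY}. In a three-manifold with $\Ric\ge0$, a complete two-sided stable minimal surface is totally geodesic, and the Ricci curvature vanishes in its normal direction. In particular, no such surface exists if $\Ric>0$.

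The $s$-perimeter was introduced by Caffarelli, Roquejoffre and Savin \cite{CRS}, and its theory on closed manifolds was developed in \cite{CFS1,CFS2,FS}. In flat space of dimension at most three, the classical flatness theorems for cones are now known for every $s\in(0,1)$. The table lists the results closest to our question.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
 & \textbf{Object} & \textbf{Conclusion}\\ \hline
\cite{FCS,SY} & Stable minimal surface in $M^3$, $\Ric\ge0$ & Totally geodesic\\ \hline
\cite{AR,Liu} & Area-minimizing surface in $M^3$, $\Ric\ge0$ & A cover of $M$ splits\\ \hline
\cite{SV} & Cone minimizing the $s$-perimeter in $\R^2$ & Flat, for every $s$\\ \hline
\cite{Th} & Stable $s$-minimal cone, smooth in $\R^3\setminus\{0\}$ & Flat, for every $s$\\ \hline
\end{tabular}
\end{center}
\medskip

In view of the last row, it is natural to ask whether the first two rows also hold for the $s$-perimeter. To our knowledge this was not known for any $s$. We show that both fail for every $s$, and we find the volume growth that restores them.

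Throughout, $(M,g)$ is a complete connected manifold of dimension $n\ge2$, without boundary and with $\Ric\ge0$. We write $V(x,r)$ for the volume of $B_r(x)$, and $V(r)=V(o,r)$ for a fixed point $o$. Let $p_t$ be the heat kernel. Following \cite{CFS1}, up to a constant factor, we set
\[
K_s(x,y)=\int_0^\infty p_t(x,y)\,\frac{dt}{t^{1+s/2}},\qquad
\Per_s(E,\Omega)=\frac12\iint_{M^2\setminus(\Omega^c)^2}|\chi_E(x)-\chi_E(y)|\,K_s(x,y)\,dx\,dy .
\]

\begin{definition}\label{def:stable}
Let $E\subset M$ be an open set with nonempty smooth boundary. We say that $E$ is a stable $s$-minimal surface if
\[
\frac{d}{da}\Big|_{a=0}\Per_s(\phi_a(E),\Omega)=0
\qquad\text{and}\qquad
\frac{d^2}{da^2}\Big|_{a=0}\Per_s(\phi_a(E),\Omega)\ge0
\]
whenever $\Omega$ is a bounded open set and $\phi_a$ is the flow of a smooth vector field with compact support in $\Omega$. We say that $E$ is $s$-minimizing if $\Per_s(E,\Omega)\le\Per_s(F,\Omega)$ for every such $\Omega$ and every measurable $F$ with $F\triangle E\subset\Omega$.
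\end{definition}

Minimizing sets are stable. Our first result is the following splitting theorem. It requires no bound on the area of $\partial E$, and no upper curvature bound or noncollapsing assumption on $M$.

\begin{theorem}\label{thm:split}
Let $s\in(0,1)$, and let $M$ be complete with $\Ric\ge0$ and
\begin{equation}\label{eq:growth}
\int_1^\infty\frac{r^{1+s}}{V(r)}\,dr=\infty .
\end{equation}
If $E\subset M$ is a stable $s$-minimal surface, then $M$ is isometric to a product $N\times\R$ in which $E=N\times(0,\infty)$.
\end{theorem}

Condition \eqref{eq:growth} holds if $V(r)\le Cr^{2+s}\log r$ for large $r$. Our second result shows that neither the power of $r$ nor the power of the logarithm can be raised.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{itemize}
\item[(i)] Let $n\ge3$, $s_0\in(0,1)$ and $\alpha\in(2+s_0,n]$. There is a complete metric on $\R^n$, with positive sectional curvature and $V(r)\asymp r^\alpha$ for $r\ge2$, in which $\{x_n>0\}$ is $s$-minimizing for every $s\in(0,s_0]$.
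\item[(ii)] Let $s\in(0,1)$ and $\beta>1$. There is a complete metric on $\R^3$, with positive Ricci curvature and $V(r)\asymp r^{2+s}(\log r)^\beta$ for $r\ge2$, in which $\{x_3>0\}$ is $s$-minimizing.
\end{itemize}
\end{theorem}

For $n=\alpha=3$, the manifold in (i) is the convex hypersurface $\{x_4=\ep\sqrt{1+x_1^2+x_2^2+x_3^2}\}$ of $\R^4$, with $\ep$ small. Since $V(r)\le Cr^n$ by the Bishop--Gromov inequality, the two theorems decide the question in every dimension.

\begin{corollary}
Let $s\in(0,1)$. A complete $n$-manifold with $\Ric>0$ containing a stable $s$-minimal surface exists if and only if $n\ge3$. No closed manifold with $\Ric\ge0$ contains a stable $s$-minimal surface.
\end{corollary}

\subsection{The exponent $2+s$ and Hardy's inequality}
Suppose that $V(r)\asymp r^\alpha$. We prove that a stable hypersurface then has area at most $Cr^{\alpha-1}$ in $B_r(o)$. Its Jacobi operator has order $1+s$, and its potential is nonnegative when $\Ric\ge0$. If $\alpha-1\le1+s$, the hypersurface carries no Hardy inequality of that order, so stability forces the potential to vanish. If $\alpha-1>1+s$, a Hardy inequality can hold, and it can absorb a small amount of positive curvature. For $s=1$ the critical growth is cubic, and no three-manifold with $\Ric\ge0$ exceeds it. For $s<1$ there is room between $2+s$ and $3$.

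The comparison of the nonlocal Jacobi potential with a Hardy constant was used for Euclidean cones in \cite{DPW,CCS}, and the smallness of that constant near the critical order was used in \cite{Cas}. For the classical perimeter, minimizers in positive curvature appear from dimension four on; see Morgan \cite{Mo} and Ding, Jost and Xin \cite{DJX}. Their examples are the local counterparts of Theorem \ref{thm:examples}(i).

\subsection{On stability and minimality}
Theorem \ref{thm:split} uses only the second variation. We prove it for smooth boundaries, which may be disconnected, and we make no claim about singular ones. In Theorem \ref{thm:examples} the competitors are arbitrary measurable sets, so a linear Hardy inequality is not enough. There we start from the nonlocal calibration of Cabr\'e \cite{Cab} and Pagliari \cite{Pa}. It is usually applied to a foliation whose curvature has a favorable sign, as in \cite{PW}. We have no such sign. Instead we keep the nonnegative remainder of the calibration, and bound it from below by a Hardy inequality for sets.

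\section{Preliminary tools}

In this section and the next, the constants $C,c>0$ depend only on $n$ and $s$. Those in \eqref{eq:LY}--\eqref{eq:K} depend only on $n$. We write $d=d(x,y)$ for the distance and $P_t$ for the heat semigroup.

We use the following standard consequences of $\Ric\ge0$. The volume is doubling, $V(x,2r)\le2^nV(x,r)$. Bounded solutions of the heat equation are determined by their initial data, and $P_t1=1$. By \cite{LY,Gr},
\begin{equation}\label{eq:LY}
p_t\ge\frac{c\,e^{-Cd^2/t}}{V(x,\sqrt t)},\qquad
\Big(1+\frac{d^2}{t}\Big)p_t+\sqrt t\,|\nabla_xp_t|\le CG_t,
\qquad\text{where } G_t(x,y):=\frac{e^{-cd^2/t}}{V(x,\sqrt t)} .
\end{equation}
Summing over dyadic annuli, we get for every nonnegative measure $\pi$
\begin{equation}\label{eq:max}
\int G_t(x,y)\,d\pi(y)\le C\sup_{r\ge\sqrt t}\frac{\pi(B_r(x))}{V(x,r)} .
\end{equation}
In particular $|\nabla P_th|\le Ct^{-1/2}\|h\|_\infty$. Integrating \eqref{eq:LY} in $t$ gives
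\begin{equation}\label{eq:K}
\frac{c}{d^{\,s}\,V(x,d)}\le K_s(x,y)\le\frac{C}{s\,d^{\,s}\,V(x,d)} .
\end{equation}
Finally, the Bakry--\'Emery inequality \cite{BGL} states that
\begin{equation}\label{eq:BE}
|\nabla P_th|\le P_t|\nabla h|
\end{equation}
for bounded Lipschitz $h$. By approximation it also holds for compactly supported $h\in BV$, with the total variation measure on the right.

For a set $E$ with smooth boundary $\Sigma$, we denote by $\mu$ the surface measure of $\Sigma$ and by $\nu$ the \emph{inner} unit normal. We put $u=\chi_E$ and $u_t=P_tu$. The second variation on closed manifolds was computed in \cite{FS}. We need a form of it that makes sense before anything is known about the growth of $\mu$. Its proof is in the Appendix.

\begin{lemma}\label{lem:second}
Let $E$ be a stable $s$-minimal surface and $\eta\in C_c^\infty(M)$. Then
\begin{equation}\label{eq:second}
\int_0^\infty A_t(\eta)\,\frac{dt}{t^{1+s/2}}\ge0,\qquad
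A_t(\eta):=\int\eta^2\,\partial_\nu u_t\,d\mu-\iint p_t(x,y)\,\eta(x)\eta(y)\,d\mu\,d\mu ,
\end{equation}
and the integral in $t$ converges absolutely.
\end{lemma}

\subsection{The area estimate under a Ricci bound}
Stable $s$-minimal surfaces in $\R^n$ satisfy a universal area bound, by Cinti, Serra and Valdinoci \cite{CSV}. Versions for almost Euclidean balls of a manifold are in \cite{CFS2,FS}. The following one holds at all scales, including collapsed ones.

\begin{proposition}\label{prop:area}
If $E$ is a stable $s$-minimal surface, then $\mu(B_r(x))\le CV(x,r)/r$ for all $x\in M$ and $r>0$.
\end{proposition}

\begin{proof}
Let $\Theta(x,r)=r\mu(B_r(x))/V(x,r)$. Since $\Sigma$ is smooth, $\Theta$ is bounded when $x$ and $r$ range in bounded sets. Fix $B=B_r(x_0)$ and put
\[
\Theta^*=\sup\{\Theta(x,\ell):\ x\in2B,\ 0<\ell\le6r\}.
\]
Take smooth cutoffs $\eta,\zeta$ with values in $[0,1]$ and gradients at most $C/r$, such that $\eta=1$ on $B$, $\operatorname{supp}\eta\subset2B$, $\zeta=1$ on $3B$ and $\operatorname{supp}\zeta\subset4B$. Write $u=\zeta u+(1-\zeta)u$, and apply \eqref{eq:BE} to the first term and \eqref{eq:LY} to the second. For $x\in2B$ and $t\le r^2$ this gives
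\begin{equation}\label{eq:localBE}
|\nabla u_t|\le P_t(\zeta\mu)+P_t|\nabla\zeta|+\int_{M\setminus3B}|\nabla_xp_t|\,dy
\le P_t(\zeta\mu)+C\frac{\sqrt t}{r^2}.
\end{equation}
Since $\zeta\eta=\eta$, the symmetry of $p_t$ yields, for $t\le r^2$,
\begin{align*}
A_t(\eta)&\le\frac12\iint p_t\,(\eta(x)-\eta(y))^2\zeta(x)\zeta(y)\,d\mu\,d\mu+C\frac{\sqrt t}{r^2}\mu(2B)\\
&\le\frac{C}{r^2}\int_{2B}\int_{B_{6r}(x)}d^2p_t\,d\mu(y)\,d\mu(x)+C\frac{\sqrt t}{r^2}\mu(2B)
\le C(\Theta^*+1)\frac{\sqrt t}{r^2}\,\mu(2B).
\end{align*}
The last step uses \eqref{eq:LY} and \eqref{eq:max}, with $\pi$ the restriction of $\mu$ to $B_{6r}(x)$.

Let $\theta\in(0,1)$. We use the preceding bound for $t\le\theta^2r^2$. For larger $t$ we use
\[
A_t(\eta)\le\frac{C}{\sqrt t}\,\mu(2B)-c\,\frac{\mu(B)^2}{V(x_0,r)}\,\chi_{[r^2,2r^2]}(t),
\]
which follows from \eqref{eq:LY}. Then \eqref{eq:second} gives
\[
\frac{\mu(B)^2}{r^sV(x_0,r)}\le C\,\frac{\mu(2B)}{r^{1+s}}\big(\theta^{1-s}\Theta^*+\theta^{-1-s}\big).
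\]
By doubling, $\Theta(x_0,r)^2\le C\Theta^*(\theta^{1-s}\Theta^*+\theta^{-1-s})$. Choosing $\theta$ small and using Young's inequality, we obtain for every $\delta>0$
\begin{equation}\label{eq:absorb}
\Theta(x_0,r)\le\delta\,\Theta^*+C_\delta .
\end{equation}

We conclude with the usual covering argument. Fix $R$, and let $S<\infty$ be the supremum of $\Theta(x,\ell)$ over the pairs with $d(x,o)+2\ell\le R$. For such a pair, cover $B_\ell(x)$ by $C(n)$ balls of radius $r=\ell/14$ with centers in $B_\ell(x)$. For each of these balls $\Theta^*\le S$. Hence \eqref{eq:absorb} gives $S\le C(n)(\delta S+C_\delta)$, and so $S\le C$ once $\delta$ is small. Since $R$ is arbitrary, the proof is complete.
\end{proof}

\section{Splitting under slow volume growth}

Let $E$ be a stable $s$-minimal surface. Proposition \ref{prop:area}, together with \eqref{eq:max} and \eqref{eq:K}, gives $P_t\mu\le C/\sqrt t$ and
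\begin{equation}\label{eq:tails}
\int_{B_r(x)}d^2K_s\,d\mu(y)\le Cr^{1-s},\qquad\int_{M\setminus B_r(x)}K_s\,d\mu(y)\le Cr^{-1-s}.
\end{equation}
Letting $r\to\infty$ in \eqref{eq:localBE}, we find
\begin{equation}\label{eq:globalBE}
|\nabla u_t|\le P_t\mu\qquad\text{in }M\times(0,\infty).
\end{equation}
For $x\in\Sigma$ and $\eta,\xi\in C_c^\infty(M)$, define
\begin{gather*}
W(x)=\int_0^\infty\big(P_t\mu-\partial_\nu u_t\big)(x)\,\frac{dt}{t^{1+s/2}},\\
\cE(\eta,\xi)=\frac12\iint(\eta(x)-\eta(y))(\xi(x)-\xi(y))\,K_s\,d\mu\,d\mu .
\end{gather*}
The integrand of $W$ is nonnegative by \eqref{eq:globalBE}, and $\cE$ is finite by \eqref{eq:tails}. The function $W$ plays the role of $|A|^2+\Ric(\nu,\nu)$. Adding and subtracting $\int\eta^2P_t\mu\,d\mu$ in $A_t(\eta)$ turns \eqref{eq:second} into
\begin{equation}\label{eq:stab}
\int W\eta^2\,d\mu\le\cE(\eta,\eta).
\end{equation}

The next lemma shows that, under \eqref{eq:growth}, no inequality of this form holds with a nonzero weight.

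\begin{lemma}\label{lem:cutoff}
Assume \eqref{eq:growth}. For every $R,\delta>0$ there is $\eta\in C_c^\infty(M)$ with $\eta=1$ on $B_R(o)$ and $\cE(\eta,\eta)\le\delta$.
\end{lemma}

\begin{proof}
Put $r_k=4^k$ and $e_k=r_k^{-2-s}V(r_k)$. By \eqref{eq:growth}, $\sum_ke_k^{-1}=\infty$. Let $0\le\zeta_k\le1$ be a smooth function equal to $1$ on $B_{r_k}(o)$, supported in $B_{2r_k}(o)$, with $|\nabla\zeta_k|\le C/r_k$. By \eqref{eq:tails} and Proposition \ref{prop:area}, $\cE(\zeta_k,\zeta_k)\le Ce_k$.

Let $j<k$. The integrand of $\cE(\zeta_j,\zeta_k)$ vanishes unless one point lies in $B_{2r_j}(o)$ and the other lies outside $B_{r_k}(o)$. Such points are at distance at least $r_k/2$. Since $V(r_j)\le\sqrt{V(r_j)V(r_k)}$, we get
\[
|\cE(\zeta_j,\zeta_k)|\le C\,\frac{V(r_j)}{r_j}\,r_k^{-1-s}\le C\,2^{-s(k-j)}\sqrt{e_je_k}.
\]
Therefore $\cE(\eta,\eta)\le C\sum a_k^2e_k$ for every finite sum $\eta=\sum a_k\zeta_k$. Choose $k_0$ with $r_{k_0}\ge R$. Put $T=\sum_{k=k_0}^{k_1}e_k^{-1}$, and $a_k=(Te_k)^{-1}$ for $k_0\le k\le k_1$. Then $\eta=1$ on $B_R(o)$ and $\cE(\eta,\eta)\le C/T$, which tends to zero as $k_1\to\infty$.
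\end{proof}

It remains to analyze equality in \eqref{eq:BE}. That equality forces a splitting is a principle due, in much greater generality, to Ambrosio, Bru\`e and Semola \cite{ABS}. The smooth case is short and we include it.

\begin{proof}[Proof of Theorem \ref{thm:split}]
By \eqref{eq:stab} and Lemma \ref{lem:cutoff}, $W=0$ almost everywhere on $\Sigma$. By continuity, $\partial_\nu u_t=P_t\mu$ on $\Sigma$ for all $t>0$. Fix $x\in\Sigma$ and $t>0$. By \eqref{eq:BE} and \eqref{eq:globalBE},
\[
P_{t+1}\mu(x)\le|\nabla u_{t+1}|(x)\le P_1|\nabla u_t|(x)\le P_1P_t\mu(x)=P_{t+1}\mu(x).
\]
Since $p_1>0$, it follows that $|\nabla u_t|=P_t\mu$ on all of $M$. Thus $q=|\nabla u_t|$ is a positive solution of the heat equation, and $Z=\nabla u_t/q$ is a smooth unit vector field. Bochner's formula gives
\[
|\nabla q|^2=(\Delta-\partial_t)\frac{q^2}{2}=|\nabla^2u_t|^2+q^2\Ric(Z,Z)
=|\nabla q|^2+q^2\big(|\nabla Z|^2+\Ric(Z,Z)\big).
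\]
So $Z$ is parallel for each $t$, and hence $\Ric(Z)=0$. Moreover
\[
\partial_t(qZ)=\nabla\Delta u_t=\Delta(qZ)-q\Ric(Z)=(\Delta q)Z ,
\]
which shows that $Z$ does not depend on $t$.

Let $N$ be a connected component of a level set of $u_1$, and let $\Phi_a$ be the flow of $Z$. Then $N$ is a complete hypersurface with normal $Z$. Since $Z$ is parallel, the map $(y,a)\mapsto\Phi_a(y)$ is a local isometry from $N\times\R$ to $M$. It is therefore a covering map. The pullback of each $u_t$ has gradient $q\,\partial_a$, so it is a strictly increasing function of $a$ alone. Consequently $\Phi_a(y)=\Phi_{a'}(y')$ forces $a=a'$, and then $y=y'$. The map is thus an isometry.

Letting $t\to0$, we see that $\chi_E$ is a nondecreasing function of $a$. It is not constant, so $E=N\times(a_0,\infty)$ for some $a_0$.
\end{proof}

\section{Minimizers in positive curvature}

We now prove Theorem \ref{thm:examples}. Constants in this section depend only on $n,\alpha,s_0$ in case (i), and only on $s,\beta$ in case (ii). They never depend on the parameter $\ep$ below. In case (ii) we set $n=3$ and $\alpha=2+s$.

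\subsection{The metrics}
Let $N$ be $\R^{n-1}$ with the metric $g_N=d\rho^2+\Psi(\rho)^2g_{\mathbb S^{n-2}}$. Here $\Psi(0)=0$ and, with $\langle\rho\rangle=\sqrt{1+\rho^2}$,
\[
\Psi'(\rho)=\langle\rho\rangle^{\frac{\alpha-n}{n-2}}\ \text{ in case (i)},\qquad
\Psi'(\rho)=\langle\rho\rangle^{s-1}\Big(1+\frac{1-s}{2\beta}\log\langle\rho\rangle\Big)^{\beta}\ \text{ in case (ii)}.
\]
In both cases $\Psi$ is smooth and odd, $\Psi'(0)=1$, and $\Psi'$ is positive and nonincreasing on $[0,\infty)$. So $N$ is smooth and complete, with nonnegative sectional curvature. For $r\ge1$, the volume of $\{\rho<r\}$ is comparable to $r^{\alpha-1}$ in case (i), and to $r^{1+s}(1+\log r)^\beta$ in case (ii).

On $M=N\times\R$ let $z=x_n$ be the last coordinate, let $o$ be the origin, and put
\[
g_0=g_N+dz^2,\qquad f=\sqrt{1+\rho^2+z^2}.
\]
For $\ep\in(0,1/2]$ we define a metric $g$ and an exponent $m\in[2,\alpha)$ by
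\begin{align*}
&\text{(i)}&& g=g_0+\ep^2\,df\otimes df,&& m=2;\\
&\text{(ii)}&& g=e^{2\omega}g_0,\quad\omega=\ep^2(1+z^2+2\rho^2)^{-s/4},&& m=2+s/2.
\end{align*}
In both cases $g_0\le g\le2g_0$. Thus $g$ is complete and has the volume growth stated in Theorem \ref{thm:examples}, and $f$ is $1$-Lipschitz. The reflection $z\mapsto-z$ is an isometry of $g$. Operators without a subscript refer to $g$.

\begin{lemma}\label{lem:metric}
For small $\ep$, the metric $g$ has positive sectional curvature in case (i) and positive Ricci curvature in case (ii). The function $\lambda=|\nabla z|^{-1}$ satisfies $1\le\lambda\le2$, and
\begin{equation}\label{eq:metric}
|\Delta z|+|\nabla\lambda\cdot\nabla z|\le C\ep^2|z|f^{-m},\qquad
|\nabla\lambda|^2+|\Delta\lambda|\le C\ep^2f^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds $1\le\lambda\le2$ follow from $g_0\le g\le2g_0$.

\emph{Case (i).} We have
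\[
f\,\nabla_0^2f=d\rho^2+dz^2-df\otimes df+\frac{\rho\Psi'}{\Psi}\,\Psi^2g_{\mathbb S^{n-2}},
\]
so $0<\nabla_0^2f\le g_0/f$. The metric $g$ is the one induced on the graph of the strictly convex function $\ep f$ in $(M,g_0)\times\R$. By the Gauss equation, its sectional curvature is positive. For any function $h$,
\[
\nabla^2h=\nabla_0^2h-\frac{\ep^2\langle df,dh\rangle_0}{1+\ep^2|df|_0^2}\,\nabla_0^2f .
\]
This gives $|\Delta z|\le C\ep^2|z|f^{-2}$ and $|\Delta f|\le C/f$. Moreover
\[
\lambda^{-2}=1-\ep^2\,\frac{z^2}{(1+\ep^2)f^2-\ep^2}.
\]
Since $|z|\le f$, the chain rule gives $|\nabla\lambda|\le C\ep^2|z|f^{-2}$ and $|\Delta\lambda|\le C\ep^2f^{-2}$.

\emph{Case (ii).} Here
\[
\frac{1-s}{2}\,\frac{\rho}{\langle\rho\rangle^{2}}\le-\frac{\Psi''}{\Psi'}\le(1-s)\frac{\rho}{\langle\rho\rangle^{2}} .
\]
Hence $(\rho\Psi')'\ge s\Psi'$, and $k:=\rho\Psi'/\Psi$ lies in $[s,1]$. The Gauss curvature $-\Psi''/\Psi$ of $N$ is therefore at least $c\langle\rho\rangle^{-2}$. Put $Y=1+z^2+2\rho^2$ and $\gamma=s/4$, so that $Y^{-\gamma-1}\asymp f^{-m}$. We have
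\[
|\omega_z|\le C\ep^2|z|f^{-m},\qquad|\nabla_0^2\omega|\le C\ep^2f^{-m},\qquad|d\omega|_0^2\le C\ep^4f^{-m}.
\]
Since $\lambda=e^\omega$ and $\Delta h=e^{-2\omega}(\Delta_0h+\langle d\omega,dh\rangle_0)$, this proves \eqref{eq:metric}.

In dimension three,
\[
\Ric=\Ric_0-\nabla_0^2\omega-(\Delta_0\omega)g_0+d\omega\otimes d\omega-|d\omega|_0^2\,g_0 .
\]
The $zz$ component of the part linear in $\omega$ is
\[
-2\omega_{zz}-\omega_{\rho\rho}-\frac k\rho\,\omega_\rho
=\ep^2\gamma Y^{-\gamma-2}\big[(8+4k)Y-8(\gamma+1)(Y-1)\big]\ge2s\gamma\,\ep^2Y^{-\gamma-1}.
\]
Thus, for a vector $X=(X',X_z)\in TN\times\R$, with norms taken in $g_0$,
\[
\Ric(X,X)\ge cf^{-2}|X'|^2+\ep^2f^{-m}\big(cX_z^2-C|X'||X_z|-C|X'|^2-C\ep^2|X|^2\big).
\]
By Young's inequality this is positive for $X\ne0$ when $\ep$ is small.
\end{proof}

From now on $\ep$ is small enough for Lemma \ref{lem:metric} to apply. In particular \eqref{eq:LY}--\eqref{eq:K} hold for $g$.

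\subsection{The nonlocal curvature of the horizontal slices}
Define
\[
b_t(x)=\int_Mp_t(x,y)\,\sgn\big(z(y)-z(x)\big)\,dy .
\]
Up to sign, $\int_0^\infty b_t(x)\,t^{-1-s/2}dt$ is the nonlocal mean curvature at $x$ of the level set of $z$ through $x$. We need it to be small, and to vanish linearly on $\{z=0\}$. Set $\delta=(m-2)/4$, so that $\delta=0$ in case (i) and $\delta=s/8$ in case (ii).

\begin{proposition}\label{prop:curv}
At every point of $M$,
\[
\int_0^\infty|b_t|\,\frac{dt}{t^{1+s/2}}\le C\sqrt\ep\;|z|\,f^{-1-s-\delta}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a weighted bound.} Fix $p>1$ with $mp<\alpha$, and let $\vartheta=\frac12(1-\frac1p)>0$. We claim that for all $x\in M$, $\tau\in\R$ and $0<\sigma<t$,
\begin{equation}\label{eq:weighted}
\int G_{t-\sigma}(x,y)\,f(y)^{-m}e^{-(z(y)-\tau)^2/8\sigma}\,dy\le Cf(x)^{-m}(\sigma/t)^{\vartheta}.
\end{equation}

First, the average of $f^{-mp}$ over any ball $B_r(x)$ is at most $Cf(x)^{-mp}$. This is clear if $r\le f(x)/2$. Otherwise $B_r(x)\subset\{f\le3r\}$ and $V(x,r)\ge cV(r)$ by doubling. Since $V(\ell)\le C(\ell/r)^\alpha V(r)$ for $1\le\ell\le Cr$ and $mp<\alpha$, the average is then at most $Cr^{-mp}$.

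Second, the average of $e^{-(z-\tau)^2/8\sigma}$ over $B_r(x)$ is at most $C\min\{1,\sqrt\sigma/r\}$. Indeed, if $x=(x',z_0)$, then
\[
B^N_{r/2}(x')\times(z_0-r/2,z_0+r/2)\subset B_r(x)\subset B_r^N(x')\times\R ,
\]
and $N$ is doubling. For $r\ge\sqrt{t-\sigma}$ this bound is at most $C\sqrt{\sigma/t}$. Now \eqref{eq:weighted} follows from \eqref{eq:max} and H\"older's inequality.

\emph{Step 2: comparison with the one-dimensional solution.} Let $\Xi_t(a)=\operatorname{erf}(a/2\sqrt t)$ be the solution of the heat equation on $\R$ with initial datum $\sgn$. For $\tau\in\R$ put $a=z-\tau$ and $\psi=\lambda a$. Then
\[
|\nabla\psi|^2-1=2\lambda a\,\nabla\lambda\cdot\nabla z+a^2|\nabla\lambda|^2,\qquad
\Delta\psi=\lambda\Delta z+2\nabla\lambda\cdot\nabla z+a\Delta\lambda .
\]
By \eqref{eq:metric} and $|z|\le|a|+|\tau|$,
\begin{gather*}
\big||\nabla\psi|^2-1\big|\le C\ep^2f^{-m}|a|(|a|+|\tau|),\qquad|\partial_\tau\Delta\psi|\le C\ep^2f^{-m},\\
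|\Delta\psi|+\big|\partial_\tau|\nabla\psi|^2\big|\le C\ep^2f^{-m}(|a|+|\tau|).
\end{gather*}
Also $|\Xi_t^{(j)}(\psi)|\le Ct^{-j/2}e^{-a^2/5t}$ for $j=1,2,3$. Therefore the error
\[
R_t^\tau:=(\Delta-\partial_t)\,\Xi_t(\psi)=(|\nabla\psi|^2-1)\,\Xi_t''(\psi)+\Delta\psi\;\Xi_t'(\psi)
\]
satisfies
\begin{equation}\label{eq:error}
|R_t^\tau|+\sqrt t\,|\partial_\tau R_t^\tau|\le C\ep^2\Big(1+\frac{|\tau|}{\sqrt t}\Big)f^{-m}e^{-(z-\tau)^2/8t}.
\end{equation}

The function $v_t^\tau=P_t[\sgn(z-\tau)]-\Xi_t(\psi)$ is bounded and solves $(\partial_t-\Delta)v=R^\tau_t$. It tends to zero almost everywhere as $t\to0$. Hence $v_t^\tau=\int_0^tP_{t-\sigma}R_\sigma^\tau\,d\sigma$. We estimate this integral and its derivatives by \eqref{eq:LY}, \eqref{eq:weighted} and \eqref{eq:error}, and obtain
\begin{align}
|v_t^\tau|&\le C\ep^2f^{-m}\big(t+|\tau|\sqrt t\big),\label{eq:v0}\\
|\nabla v_t^\tau|+|\partial_\tau v_t^\tau|
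&\le C\ep^2f^{-m}\int_0^t\Big(\frac1{\sqrt{t-\sigma}}+\frac1{\sqrt\sigma}\Big)\Big(1+\frac{|\tau|}{\sqrt\sigma}\Big)\Big(\frac\sigma t\Big)^{\vartheta}d\sigma\notag\\
&\le C\ep^2f^{-m}\big(\sqrt t+|\tau|\big).\label{eq:v1}
\end{align}
The factor $(\sigma/t)^\vartheta$ makes the integral converge at $\sigma=0$.

\emph{Step 3: conclusion.} Fix $x=(x',\tau)$. Since $\psi(x)=0$, we have $b_t(x)=v_t^\tau(x)$. Write $f=f(x)$, $\ell=\sqrt t/f$ and $\kappa=\ep^2f^{2-m}\le1$. We claim that
\begin{equation}\label{eq:bt}
|b_t(x)|\le C\,\frac{|\tau|}{f}\,\min\big\{\kappa(\ell+\ell^2),\ \ell^{-1}\big\}.
\end{equation}
If $|\tau|\ge\sqrt t$ or $|\tau|\ge f/2$, the first bound follows from \eqref{eq:v0}. Otherwise we use the reflection symmetry, which gives $v_t^0(x',0)=0$. On the segment from $(x',0)$ to $x$, the function $f$ is at least $f(x)/2$. So \eqref{eq:v1} gives
\[
|b_t(x)|\le|v_t^\tau(x)-v_t^0(x)|+|v_t^0(x)-v_t^0(x',0)|\le C\ep^2f^{-m}|\tau|\sqrt t=C\,\frac{|\tau|}{f}\,\kappa\ell .
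\]
For the second bound, note that
\[
|b_t(x)|\le|P_t[\sgn z](x)|+2P_t\chi_{\{|z|\le|\tau|\}}(x)\le C|\tau|/\sqrt t .
\]
Here $P_t[\sgn z]$ vanishes on $\{z=0\}$ and has gradient at most $C/\sqrt t$. The last term is estimated by \eqref{eq:max}, as in Step 1. This proves \eqref{eq:bt}.

We use the first bound for $\ell\le L:=\kappa^{-1/4}$ and the second for $\ell\ge L$. Then
\[
\int_0^\infty|b_t(x)|\frac{dt}{t^{1+s/2}}\le C\frac{|\tau|}{f^{1+s}}\Big(\kappa\int_0^L(\ell^{-s}+\ell^{1-s})\,d\ell+\int_L^\infty\ell^{-2-s}d\ell\Big)\le C\kappa^{1/4}\frac{|\tau|}{f^{1+s}} .
\]
Since $\kappa^{1/4}=\sqrt\ep\,f^{-\delta}$, this is the assertion.
\end{proof}

\subsection{A Hardy inequality for sets}
Let $E=\{z>0\}$. For a measurable set $F$, define
\[
\cI(F)=\iint_{\{x\notin F,\ y\in F,\ z(y)<z(x)\}}K_s(x,y)\,dx\,dy .
\]
This measures how far $\chi_F$ is from being a nondecreasing function of $z$. The next proof passes mass from each dyadic scale to the following one, in the spirit of Dyda's proof of the fractional Hardy inequality \cite{Dy}.

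\begin{proposition}\label{prop:hardy}
If $F\triangle E$ is bounded, then
\[
\int_{F\triangle E}|z|\,f^{-1-s-\delta}\,dx\le C\,\cI(F).
\]
\end{proposition}

\begin{proof}
Replacing $F$ by the reflection of its complement leaves $\cI(F)$ unchanged. So it is enough to bound the integral over $A=E\setminus F$. The volume measures of $g$ and $g_0$ are comparable, and we use the latter.

For $j\ge0$ let $N_j=\{\rho<2^j\}\subset N$ and $Q_j=N_j\times(0,2^j)$. For $z>0$, let $a_j(z)\in[0,1]$ be the fraction of the slice $N_j\times\{z\}$ that lies in $A$. Put
\[
e_j=\frac{|N_j|}{2^{j(1+s)}},\qquad S_j=\int_0^{2^j}z\,a_j(z)\,dz,\qquad
I_j=\iint_{0<z'<z<2^j}a_j(z)\big(1-a_{j+1}(z')\big)\,dz'\,dz .
\]
Since $A$ is bounded, $S_j\to0$ and $\sum e_jS_j<\infty$. If $j$ is the least index with $x\in Q_j$, then $f(x)\ge2^{j-1}$. Hence
\begin{equation}\label{eq:h1}
\int_Az\,f^{-1-s-\delta}\le C\sum_j2^{-j\delta}e_jS_j .
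\end{equation}

The quantity $|N_j||N_{j+1}|I_j$ is the measure of a set of pairs $(x,y)\in Q_j\times Q_{j+1}$ with $x\notin F$, $y\in F$ and $z(y)<z(x)$. By \eqref{eq:K} and doubling, $K_s\ge ck_j$ on $Q_j\times Q_{j+1}$, where $k_j=2^{-j(1+s)}|N_j|^{-1}$. As $k_{j+1}\le k_j/2$, we get $\sum_jk_j\chi_{Q_j\times Q_{j+1}}\le CK_s$. Therefore
\begin{equation}\label{eq:h2}
\sum_je_jI_j\le C\,\cI(F).
\end{equation}

Let $\theta\in(0,1)$. Integrate the inequality
\[
a_j(z)\le a_{j+1}(z')+a_j(z)\big(1-a_{j+1}(z')\big)
\]
over the region $(1-\theta)z<z'<z<2^j$. For fixed $z$, the variable $z'$ ranges in an interval of length $\theta z$. For fixed $z'$, the variable $z$ ranges in an interval of length at most $\theta z'/(1-\theta)$. Dividing by $\theta$, we obtain
\begin{equation}\label{eq:h3}
S_j\le\frac{S_{j+1}}{1-\theta}+\frac{I_j}{\theta}.
\end{equation}

In case (i), $e_j\asymp q^j$ with $q=2^{\alpha-2-s}\ge q_0:=2^{\alpha-2-s_0}>1$. Choose $\theta$ with $(1-\theta)^{-1}=\sqrt{q_0}$. Multiplying \eqref{eq:h3} by $q^j$, summing, and using \eqref{eq:h2}, we get
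\[
\sum_jq^jS_j\le q_0^{-1/2}\sum_jq^jS_j+C\,\cI(F).
\]
The sum is finite, so it is at most $C\cI(F)$, and \eqref{eq:h1} gives the result.

In case (ii), $e_j\asymp(1+j)^\beta$. Use \eqref{eq:h3} with $\theta_j=\frac12(1+j)^{-\beta}$. Because $\beta>1$, the product $\prod_j(1-\theta_j)^{-1}$ converges. Iterating, and using $S_j\to0$ and \eqref{eq:h2}, we find
\[
S_k\le C\sum_{j\ge k}e_jI_j\le C\,\cI(F)\qquad\text{for every }k .
\]
Since $\delta>0$, the series $\sum2^{-j\delta}e_j$ converges, and \eqref{eq:h1} again gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The curvature and the volume growth have been checked above. Let $\Omega$ be a bounded open set, let $F\triangle E\subset\Omega$, and put $w=\chi_F-\chi_E$. With $\varsigma(x,y)=\sgn(z(x)-z(y))$, we have for almost every pair
\[
|\chi_F(x)-\chi_F(y)|-|\chi_E(x)-\chi_E(y)|=\varsigma(x,y)\big(w(x)-w(y)\big)+2\chi_D(x,y)+2\chi_D(y,x),
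\]
where $D$ is the domain of integration in $\cI(F)$. Since $p_t$ is symmetric and $w$ is integrable,
\[
\frac12\iint p_t\,\varsigma(x,y)\big(w(x)-w(y)\big)\,dx\,dy=-\int w\,b_t\,dx .
\]
We multiply the first identity by $\frac12p_t$ and integrate in $x$ and $y$, and then against $t^{-1-s/2}dt$. The term containing $b_t$ converges absolutely by Proposition \ref{prop:curv}. Together with Proposition \ref{prop:hardy}, this gives
\begin{align*}
\Per_s(F,\Omega)-\Per_s(E,\Omega)&=2\,\cI(F)-\int_Mw(x)\int_0^\infty b_t(x)\frac{dt}{t^{1+s/2}}\,dx\\
&\ge(c-C\sqrt\ep)\int_{F\triangle E}|z|\,f^{-1-s-\delta}\,dx .
\end{align*}
For small $\ep$ the right-hand side is positive unless $F=E$ almost everywhere. In case (i) the constants are uniform for $s\in(0,s_0]$, so one value of $\ep$ works for all these $s$.
\end{proof}

\section{Appendix}

We derive the stability inequality of Section 2. Constants here may depend on $M$, $E$, $\Omega$ and the vector field.

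\begin{proof}[Proof of Lemma \ref{lem:second}]
Let $X$ be a smooth vector field with compact support in $\Omega$. Let $\phi_a$ be its flow, and put $\varphi=X\cdot\nu$. Define $\cF_t(F)$ like $\Per_s(F,\Omega)$, with $p_t$ in place of $K_s$. For $w=\chi_F-u$ supported in $\Omega$, the identities $P_t1=1$ and $w^2+2uw=w$ give
\[
\cF_t(F)-\cF_t(E)=\int w\,(1-2u_t)-\int w\,P_tw .
\]
Take $F=\phi_a(E)$. For a smooth function $h$, the first two derivatives of $\int wh$ at $a=0$ are $-\int h\varphi\,d\mu$ and $-\int\dive(hX)\varphi\,d\mu$. After an integration by parts on $\Sigma$, we obtain
\begin{equation}\label{eq:var}
\begin{aligned}
\frac{d}{da}\Big|_{a=0}\cF_t(\phi_a(E))&=\int(2u_t-1)\,\varphi\,d\mu,\\
\frac{d^2}{da^2}\Big|_{a=0}\cF_t(\phi_a(E))&=2A_t(\varphi)+\int(2u_t-1)\,\widetilde\varphi\,d\mu ,
\end{aligned}
\end{equation}
where $\widetilde\varphi=\varphi\dive X-\dive_\Sigma(\varphi X^\top)\in C_c^\infty(\Sigma)$ does not depend on $t$.

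To differentiate under the integral in $t$, it is enough to show that
\begin{equation}\label{eq:dom}
\big|\partial_a^j\,\cF_t(\phi_a(E))\big|\le C\min\{\sqrt t,1\}\qquad\text{for }j=0,1,2,\quad|a|\le1 .
\end{equation}
For $t\ge1$ this follows from $\cF_t\le|\Omega|$, from \eqref{eq:var} applied to $\phi_a(E)$, and from \eqref{eq:LY}. For $t\le1$, we change variables and write
\[
\cF_t(\phi_a(E))=\frac12\iint_{M^2\setminus(\Omega^c)^2}|u(x)-u(y)|\,p_t(\phi_a(x),\phi_a(y))\,J_a(x)J_a(y)\,dx\,dy,
\]
where $J_a$ is the Jacobian of $\phi_a$. Let $U$ be a bounded neighborhood of $\overline\Omega$. Near the diagonal, $\partial_a^j\,d(\phi_a(x),\phi_a(y))^2=O(d(x,y)^2)$. So the standard short-time expansion of the heat kernel gives, on $U\times U$,
\[
\big|\partial_a^j\,p_t(\phi_a(x),\phi_a(y))\big|\le C\big(t^{-n/2}e^{-d(x,y)^2/Ct}+t\big).
\]
Since $\Sigma$ is smooth, these pairs contribute $O(\sqrt t)$. For the pairs with $x\in\Omega$ and $y\notin U$, we integrate first in $y$. This produces $P_t\chi_{E\setminus U}$ and $P_t\chi_{E^c\setminus U}$, evaluated at $\phi_a(x)$. These are bounded solutions of the heat equation with zero initial datum in $U$, so they are $O(t)$ in $C^2(\overline\Omega)$. This proves \eqref{eq:dom}.

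We may now integrate \eqref{eq:var} against $t^{-1-s/2}dt$. The term containing $\widetilde\varphi$ becomes the first variation of $\Per_s$ along a field with normal component $\widetilde\varphi$. It converges absolutely and vanishes by stationarity. Choosing $X$ with $\varphi=\eta$ on $\Sigma$, we obtain \eqref{eq:second}.
\end{proof}

\begin{thebibliography}{CFS2}

\bibitem[ABS]{ABS} L. Ambrosio, E. Bru\`e and D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019).

\bibitem[AR]{AR} M. Anderson and L. Rodr\'iguez, \emph{Minimal surfaces and 3-manifolds of non-negative Ricci curvature}, Math. Ann. 284 (1989).

\bibitem[BGL]{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem[Cab]{Cab} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020).

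\bibitem[CCS]{CCS} X. Cabr\'e, E. Cinti and J. Serra, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s\sim1$}, J. Reine Angew. Math. 764 (2020).

\bibitem[CRS]{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem[Cas]{Cas} M. Caselli, \emph{Stable $s$-minimal cones in $\R^2$ are flat for $s\sim0$}, Nonlinear Anal. (2025).

\bibitem[CFS1]{CFS1} M. Caselli, E. Florit-Simon and J. Serra, \emph{Fractional Sobolev spaces on Riemannian manifolds}, Math. Ann. 390 (2024).

\bibitem[CFS2]{CFS2} M. Caselli, E. Florit-Simon and J. Serra, \emph{Yau's conjecture for nonlocal minimal surfaces}, preprint, 2023.

\bibitem[CSV]{CSV} E. Cinti, J. Serra and E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019).

\bibitem[DPW]{DPW} J. D\'avila, M. del Pino and J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018).

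\bibitem[DJX]{DJX} Q. Ding, J. Jost and Y. L. Xin, \emph{Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature}, Amer. J. Math. 138 (2016).

\bibitem[Dy]{Dy} B. Dyda, \emph{A fractional order Hardy inequality}, Illinois J. Math. 48 (2004).

\bibitem[FCS]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[FS]{FS} E. Florit-Simon, \emph{Weyl law and convergence in the classical limit for min-max nonlocal minimal surfaces}, preprint, 2024.

\bibitem[Gr]{Gr} A. Grigor'yan, \emph{Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold}, J. Funct. Anal. 127 (1995).

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

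\bibitem[Liu]{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).

\bibitem[Mo]{Mo} F. Morgan, \emph{Area-minimizing surfaces in cones}, Comm. Anal. Geom. 10 (2002).

\bibitem[Pa]{Pa} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem[PW]{PW} M. del Pino and J. Wei, \emph{Minimality of the Simons cone and entire minimal graphs for the fractional perimeter}, arXiv:2612.00928.

\bibitem[SV]{SV} O. Savin and E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013).

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Complete three-dimensional manifolds with positive Ricci curvature and scalar curvature}, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982.

\bibitem[Th]{Th} J. Thompson, \emph{Stable, $s$-minimal cones in $\R^3$ are flat}, arXiv:2612.44703.

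\end{thebibliography}

\end{document}
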